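# Logarithmic relaxation and simple aging from the many-body dynamics of a strongly disordered electron glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logarithmic relaxation and simple aging in the electron glass have been seen in Monte Carlo simulations and described by linearized mean-field theory. We prove both for the many-body hopping dynamics of the two-dimensional lattice model with unscreened Coulomb interaction, in the limit of strong disorder. The sample size and the time may be stretched-exponentially large in the disorder strength. The bath temperature may be arbitrarily low, and the field far outside the Ohmic range. After a temperature quench the energy falls linearly in $\ln t$. After driving for a time $t_w$, the polarization and the excess energy decay as $\ln(1+t_w/t)$. For fields that are not too weak the same law holds for $T_{\rm eff}^2-T^2$, where $T_{\rm eff}$ is obtained by fitting a Fermi function. Strong heating therefore gives a square-root law for $T_{\rm eff}$. All amplitudes are found explicitly, together with their slow drift with $t_w$.

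## I. Introduction

Electrons in a disordered insulator move between localized states with the help of phonons [1]. They screen poorly, and their repulsion opens the Coulomb gap in the single-particle density of states [2]. Each jump also shifts the energies of all other sites, so the approach to equilibrium is a many-body problem.

Experiments show that this approach is very slow [3–6]. The response to a perturbation decays logarithmically. If the perturbation has acted for a time $t_w$, the signal a time $t$ after its removal often depends only on $t/t_w$, which is known as simple aging. In the stress aging protocol the perturbation is a non-Ohmic electric field [4].

Amir, Oreg and Imry [7] obtained the aging function $\ln(1+t_w/t)$ from linearized mean-field equations. They used an approximate $1/\lambda$ distribution of rates and assumed a weak perturbation that excites all modes equally on average. Later work has treated large perturbations [8] and random site positions [9], again within mean-field theory.

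Bergli and Galperin [10] simulated the full lattice model and followed the effective electron temperature [11]. They found logarithmic relaxation and simple aging. They also found that the mean-field function describes $(T_{\rm eff}-T)^2$ better than $T_{\rm eff}-T$, and left the reason open. We know of no controlled derivation of these laws from the interacting master equation.

In this work we give such a derivation for strong disorder. One of the results is

$$T_{\rm eff}^2-T^2\simeq\frac{4}{3\pi^2}\,a g E^3R_w^4\,\ln\Big(1+\frac{t_w}{t}\Big),\qquad R_w=\frac a2\ln t_w . \tag{1}$$

Here $E$ is the driving field, $a$ the localization length and $g$ the bare density of states. The precise conditions are given in Secs. II and VI.

The mechanism is the relaxation of rare pairs of sites. The pair approximation is due to Pollak and Geballe [12], and the Coulomb enhancement of the pair density to Efros, Shklovskii and coworkers [13]. Independent two-level systems have long been used to model logarithmic relaxation and aging [5,14]. What we add is a proof that the interacting system reduces to such pairs, even at energies deep inside the Coulomb gap, and the nonlinear laws that follow. The proof borrows averaging over single site energies from Wegner [15], small shifts of the disorder from Ref. [16], and the graphical construction from Harris [17].

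## II. Model

We consider $N=L^2$ sites on a square lattice with open boundaries and the Hamiltonian

$$H=\sum_i\epsilon_in_i+\sum_{i<j}V_{ij}\big(n_i-\tfrac12\big)\big(n_j-\tfrac12\big),\qquad V_{ij}=\frac1{r_{ij}},\quad V_{ii}=0 .$$

The lattice constant and the nearest-neighbor Coulomb energy are the units. The $\epsilon_i$ are independent and uniform in $[-U,U]$, and $g=1/(2U)$. The potential is $\psi_i=\sum_jV_{ij}(n_j-\frac12)$, and the single-particle energy is $\phi_i=\epsilon_i+\psi_i$.

As in Ref. [10], an electron at $i$ jumps to an empty site $j$ at the rate

$$\Gamma_{ij}=w_{ij}\min\big(1,e^{-(\Delta_{ij}-Er_\parallel)/T}\big),\qquad w_{ij}=e^{-2r_{ij}/a}. \tag{2}$$

Here $\Delta_{ij}=\phi_j-\phi_i-1/r_{ij}$, and $r_\parallel$ is the displacement along the force $E$. We put no cutoff on the jump length.

At time $s=0$ the state is drawn from the Gibbs distribution $\pi$ with temperature $T_0$ and zero chemical potential. This gives half filling on average. Afterwards $T>0$ and $E$ are piecewise constant in time.

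Angular brackets denote the average over disorder, initial state and jumps. We follow the energy per site $\mathcal H$ and the dipole moment per site $P$ along the force. For any observable, $\delta O=\langle O(s)-O(0)\rangle$.

We define $T_{\rm eff}$ by a maximum-likelihood fit of $f_\theta(\phi)=(1+e^{\phi/\theta})^{-1}$ to the averaged occupation data. Thus it is the root $\theta$ of the strictly decreasing function

$$Q_\theta=\frac1N\sum_i\big\langle\phi_i\,[n_i-f_\theta(\phi_i)]\big\rangle . \tag{3}$$

In the Gibbs state the conditional mean of $n_i$ is $f_{T_0}(\phi_i)$, so $T_{\rm eff}(0)=T_0$ exactly.

We fix $a$ and let $U\to\infty$. Put $\Lambda=U^\gamma$, where $\gamma>0$ is a sufficiently small constant. Let $h$ be the largest value of $T_0$, $T$ and $|E|$ in the protocol. We assume throughout that

$$U\le L\le e^\Lambda,\qquad s\le e^\Lambda,\qquad e^{-\Lambda}\le h\le1 . \tag{4}$$

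The Coulomb gap has width of order $g$, so all the energy scales of the protocol may lie far inside it.

Constants $c,C>0$ depend only on $a$. We write $X\lesssim Y$ or $X=\tilde O(Y)$ if $|X|\le C\Lambda^CY$. The exponents $C$ do not depend on $\gamma$, which is chosen last, so that errors such as $\tilde O(g^{1/16})$ tend to zero. The sign $\simeq$ means that the ratio of the two sides tends to one.

An event of probability at most $e^{-c\Lambda^2}$ is called negligible. A union of $e^{C\Lambda}$ such events is negligible, and our observables are bounded by $e^{C\Lambda}$. We therefore discard these events without further comment. We will often use

$$\sum_kV_{ik}^2\le C\Lambda,\qquad \sum_k|V_{ik}-V_{jk}|\le C\Lambda r_{ij}. \tag{5}$$

## III. Screening and active sites

Fix a set of sites. The Gibbs probability that reversing their occupations lowers $H$ by more than $T_0\Lambda^2$ is at most $e^{-\Lambda^2}$. We may therefore assume that the initial state is *stable*, meaning that no set of at most four sites does so. In particular $(2n_i-1)\phi_i\le\Lambda^2$.

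### The initial potential

We first show that in the initial state

$$\max_i|\psi_i|\le2\Lambda^4 . \tag{6}$$

Let $n^\circ$ be the state in which exactly the sites with $\epsilon_i<0$ are filled, and let $\psi^\circ$ be its potential. Put $D=U/\Lambda^2$. By Eq. (5) and the Hoeffding and Chernoff inequalities, the following hold for all $i,j$ and all integers $m\ge1$:

(a) $|\psi^\circ_i|\le\Lambda^2$.

(b) $\sum_{k:\,|\epsilon_k|\le m}|V_{ik}-V_{jk}|\le Cgm\Lambda r_{ij}+\Lambda^2$.

(c) Each of the intervals $(-\Lambda^4/2,0)$ and $(0,\Lambda^4/2)$ contains the energies of at least $cg\Lambda^4D^2$ other sites within distance $D/2$ of $i$.

Put $d=n-n^\circ$, $\varphi=\psi-\psi^\circ$ and $M=\max_k|\varphi_k|$. Suppose that $M\ge\Lambda^4$. By symmetry we may take $\varphi_i=M$ at some site $i$.

Stability and (a) show that $d_k\ne0$ requires $|\epsilon_k|\le M+2\Lambda^2$. Hence (b) gives $|\varphi_j-\varphi_i|\le CM/\Lambda+\Lambda^2\le M/4$ for $r_{ij}\le D$. By stability, every site in this disc with $\epsilon_j>-\Lambda^4/2$ is empty. Thus $d_j\le0$ in the disc, and (c) gives

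$$J\equiv\sum_{0<r_{ij}<D}d_j\Big(\frac1{r_{ij}}-\frac1D\Big)\le-c\Lambda^2 .$$

Now spread each charge $d_k$ over a unit sphere in three dimensions. The resulting potential is $\Phi(\mathbf x)=\sum_kd_k/\max(|\mathbf x-\mathbf r_k|,1)$. It equals $\varphi_k+d_k$ at site $k$, and its gradient is at most $C\Lambda$. It is harmonic outside the unit balls and vanishes at infinity. The maximum principle gives $\Phi\le M+C\Lambda$ everywhere.

By Newton's theorem, the mean of $\Phi$ over the sphere of radius $D$ about $i$ is

$$\sum_k\frac{d_k}{\max(r_{ik},D)}+O(1/D)=M-J+O(1/D).$$

The error accounts for the $O(D)$ unit spheres that meet the large one, each of which contributes $O(D^{-2})$. It follows that $J\ge-C\Lambda$, a contradiction. This proves Eq. (6).

### Clusters

We generate the dynamics by giving each ordered pair a Poisson clock of rate $w_{ij}$. Each ring carries an independent exponential variable $\eta$ of mean one. The jump is made if the occupations allow it and $\Delta_{ij}\le Er_\parallel+T\eta$. This reproduces Eq. (2).

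Rings with $r_{ij}>\Lambda^2$ or $\eta>\Lambda^2$ are negligible. Every jump therefore satisfies

$$r_{ij}\le\Lambda^2,\qquad\Delta_{ij}\le u\equiv2h\Lambda^2 .$$

Call a site *active* if it takes part in a jump during the protocol. A *cluster* is a connected component of the graph of bonds that have been used.

By Eq. (5), a jump $i\to j$ in any configuration requires $\epsilon_j\le\epsilon_i+3\Lambda^4$. By Eq. (6), initially empty sites have $\epsilon\ge-3\Lambda^4$, and initially filled sites have $\epsilon\le3\Lambda^4$. A jump between two previously unused sites thus has $|\epsilon|\le6\Lambda^4$ at both ends. An unused site that joins a cluster exceeds its partner in $|\epsilon|$ by at most $3\Lambda^4$. By induction, $|\epsilon|\le3m\Lambda^4$ throughout a cluster of $m$ sites.

Call a site *soft* if $|\epsilon|\le6\Lambda^6$. The first cluster to exceed $\Lambda^2$ sites would have at most $2\Lambda^2$ sites, all of them soft. The probability that $m$ soft sites somewhere form a set connected by bonds of length at most $\Lambda^2$ is at most $N(Cg\Lambda^{10})^m$. This is negligible for $m\ge\Lambda^2$. Hence all active sites are soft, and every cluster has at most $\Lambda^2$ sites and diameter at most $\Lambda^4$.

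Each cluster conserves its charge, so its rearrangement is a sum of dipoles. A cluster containing site $m$ shifts $\psi_k$ by $\tilde O[(1+r_{km})^{-2}]$. It shifts the energy of a jump or of another cluster's rearrangement at $k$ by $\tilde O[(1+r_{km})^{-3}]$.

### Pinned sites

Let $S$ be a set of at most four sites, and let $\pi^\sigma$ be the Gibbs distribution of the other sites given $n_S=\sigma$. The *pinned process* starts from $\pi^\sigma$ and ignores all rings that involve $S$. It does not depend on the energies $\epsilon_S$. We denote its full average by $\langle\cdot\rangle_\sigma$.

Started from the same state, the true and pinned processes agree until the first jump involving $S$. For any quantity $X\ge0$,

$$\langle 1_{n_S(0)=\sigma}X\rangle=g^{|S|}\Big\langle\int d\epsilon_S\,\pi(\sigma)X\Big\rangle_\sigma\le g^{|S|}\Big\langle\int d\epsilon_S\,X\Big\rangle_\sigma . \tag{7}$$

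The pinned process also occurs within the original ensemble. With probability $4^{-|S|}$, the sites of $S$ have $|\epsilon|>U/2$ and the signs that favor $\sigma$. They then start in the state $\sigma$ and are never active. So, for any event $\mathcal B$ concerning the trajectory, up to a negligible term,

$$\Pr\nolimits_\sigma(\mathcal B)\le4^{|S|}\Pr(\mathcal B). \tag{8}$$

### The density of active sites

Call $(i,j)$ a *seed* if a jump $i\to j$ occurs that is the first jump for both sites. Every cluster contains a seed. Let

$$q_1=\max_{i,j}\Pr[(i,j)\text{ is a seed}],\qquad q_2=\max_{i,j,\;m\ne i,j}\Pr[(i,j)\text{ is a seed, }m\text{ is active}].$$

Any given site is active with probability $\lesssim q_1$. We will show that

$$q_1\lesssim g^2h,\qquad q_2\lesssim g^3h^2 . \tag{9}$$

For $S=\{i,j\}$ define

$$Z_k=\Lambda^C\sum_{m\notin S,\ m\text{ active}}(1+r_{km})^{-3}.$$

With $C$ large enough, $Z_k$ bounds the shift of a jump energy at $k$ caused by other clusters that contain a site outside $S$. The kernel is summable in two dimensions. Hence $\langle Z_k\rangle\lesssim q_1$ and $\langle 1_{\rm seed}Z_k\rangle\lesssim q_2$. By Eq. (8), the same bounds hold in pinned processes.

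If $(i,j)$ is a seed, then $i$ is soft and the initial jump energy satisfies $-u\le\Delta_{ij}\le u+Z_i$. Only earlier jumps matter here, so $Z_i$ may be computed with $S$ pinned. Integrating over $\epsilon_i,\epsilon_j$ in Eq. (7) gives $q_1\lesssim g^2(h+q_1)$. This is the first bound.

For the second, call a jump a *follower* of the seed $(i,j)$ if it occurs later and:

- one of its ends, $l$, is so far unused;
- its other end, $k$, is either unused, or lies in $S$ while $S$ is still a cluster by itself.

Just before a follower, define a reference state $n^*$. If $S$ is still a cluster by itself, $n^*$ is $n(0)$ with $S$ put in its current state. Otherwise $n^*=n(0)$. The current state agrees with $n^*$ at $k$ and $l$, and differs from it only through clusters that contain a site outside $S$.

The energy $\Delta^*$ of the follower, evaluated in $n^*$, is therefore at most $u+Z_l$. We also have $H(n^*)-H(n(0))\le u+Z_i$, while stability gives $H(n^*)+\Delta^*-H(n(0))\ge-u$. Together these yield

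$$-2u-Z_i\le\Delta^*\le u+Z_l .$$

Now pin the single site $l$. The seed and all earlier jumps are unchanged. For each of the two possible forms of $n^*$, the energy $\Delta^*$ equals $\pm\epsilon_l$ plus terms independent of $\epsilon_l$. By Eqs. (7) and (8), the probability of the seed together with a follower on a given bond is $\lesssim g(hq_1+q_2)$.

Finally, suppose that $(i,j)$ is a seed and $m\notin S$ is active. Take the earliest jump in the cluster of $m$ that is not along the bond $ij$. If it comes after the seed, it is a follower. If it comes before, it is itself a seed, and $i\to j$ is its follower. There are $\tilde O(1)$ possible bonds, so $q_2\lesssim g(hq_1+q_2)$. This proves Eq. (9).

## IV. Reduction to pairs

### Response of the surroundings

Equation (9) gives only upper bounds. To find the actual density of pairs we must control how the rest of the Gibbs state responds to them.

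For $i\in S$ put $\xi_i=\sum_{k\notin S}V_{ik}(n_k-\frac12)$. For two states $\sigma,\sigma'$ of $S$ define

$$\omega=T_0\ln(\pi^{\sigma'}/\pi^\sigma)=\mathcal F_{\sigma'}-\mathcal F_\sigma-(\sigma'-\sigma)\cdot\xi ,$$

where $\mathcal F_\sigma$ is the free energy of the sites outside $S$. Thus $\omega$ is the free-energy cost of $\sigma\to\sigma'$ minus its cost in frozen surroundings. We claim that

$$\langle|\omega|\rangle_\sigma\lesssim g+\sqrt{gT_0}. \tag{10}$$

If $\sigma'$ arises from $\sigma$ by jumps of length at most $\Lambda^2$, we also claim that

$$\langle\min(1,|\omega|/T_0)\rangle_\sigma\lesssim g . \tag{11}$$

To prove Eq. (10), note that $\pi^\sigma$ is a Gibbs distribution with site energies $\epsilon_k+v_k$, where $|v_k|\le2$ and $\sum v_k^2\le C\Lambda$. By Eqs. (6) and (8), the occupation of a site with $|\epsilon_k+v_k|\ge U/2$ is fixed by the sign of this energy. Up to a negligible error, $\pi^\sigma$ therefore depends only on the energies clipped to $[-U/2,U/2]$.

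A clipped energy has density $g$ in the interior and atoms $\frac14\pm gv_k$ at the ends. The $\chi^2$ distance of the joint law from that with $v=0$ is

$$\prod_k(1+8g^2v_k^2)-1\lesssim g^2 .$$

So the disorder averages of $\pi^\sigma$ and $\pi^{\sigma'}$ differ by $\tilde O(g)$ in total variation. Since $|\xi_i|\lesssim1$, we obtain $\langle\xi_i\rangle_\sigma-\langle\xi_i\rangle_{\sigma'}=\tilde O(g)$.

For fixed disorder, the relative entropies $K=-\pi^\sigma(\omega)/T_0$ and $K'=\pi^{\sigma'}(\omega)/T_0$ are nonnegative and satisfy

$$T_0(K+K')=(\sigma'-\sigma)\cdot[\pi^\sigma(\xi)-\pi^{\sigma'}(\xi)].$$

Hence the mean of $T_0K$ is $\tilde O(g)$. With $y_+=\max(y,0)$, Pinsker's inequality gives

$$\pi^\sigma(\omega_+)/T_0\le\pi^\sigma[(e^{\omega/T_0}-1)_+]\le\sqrt{K/2}.$$

Therefore $\pi^\sigma(|\omega|)\le T_0(K+\sqrt{2K})$, and Eq. (10) follows by averaging.

To prove Eq. (11), pass from $\pi^\sigma$ to $\pi^{\sigma'}$ by changing one site energy at a time. A shift $v$ of $\epsilon_k$ leaves the distribution conditioned on $n_k$ unchanged. The total variation distance is then the change in the mean of $n_k$. This mean is monotone in $\epsilon_k$ and lies in $[0,1]$, so its average change is at most $g|v|$.

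The shifts are dipole potentials, and by Eq. (5) their absolute values sum to $\tilde O(1)$. Thus $\langle|e^{\omega/T_0}-1|\rangle_\sigma\lesssim g$, which implies Eq. (11).

### Distribution of resonant pairs

Consider a pair of length $r\le\Lambda^2$ with $n_i(0)=1$ and $n_j(0)=0$. Let $x=\phi_i$ and $\Delta=\Delta_{ij}$ be its initial energies. Call the pair *resonant* if $|x|\le\Lambda^3$ and $|\Delta|\le2u$. In a stable state the second condition implies the first.

The map $(\epsilon_i,\epsilon_j)\to(x,\Delta)$ has unit Jacobian, and by Eq. (6) its range covers this window. By Eq. (7), the density of resonant pairs is $g^2\langle\pi(10)\rangle_{10}$. If all $\omega$ vanished, $\pi(10)$ would equal

$$G(x,\Delta)=\big[1+e^{x/T_0}+e^{-\Delta/T_0}+e^{-(x+\Delta+1/r)/T_0}\big]^{-1}.$$

The exact $\pi(10)$ has the corresponding $\omega$ added to each of the three excitation energies. These corrections do not depend on $x$ or $\Delta$, and we remove them one at a time.

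If $y$ is one of the Boltzmann factors, the derivative of $\pi(10)$ with respect to its energy is at most $y/[T_0(1+y)^2]$. For the two charged excitations this bound integrates to one over $x$, so removing $\omega$ costs at most $|\omega|$ in $L^1(dx)$. For the neutral excitation the pointwise cost is at most $\min(1,|\omega|/T_0)$. Equations (10) and (11) then give, on the resonant window,

$$\big\|\text{density of }(x,\Delta)-g^2G\big\|_1\lesssim g^{5/2}h . \tag{12}$$

The same argument applies to two pairs at least $U/T_0$ apart. Their direct interaction adds a further correction of at most $4T_0/U$ to each excitation energy. Their joint density is therefore $g^4GG$, with an $L^1$ error $\tilde O(g^{9/2}h^2)$.

Applied to a single site, the argument gives, on $[-U/2,U/2]$,

$$\big\|\text{density of }\phi_k(0)-g\big\|_1\lesssim g\,(g+\sqrt{gT_0}). \tag{13}$$

### Dynamics of the pairs

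Let $Y_{ij}=1$ if $\{i,j\}$ is a cluster whose electron started at $i$ and is at $j$ at time $s$, and let $Y_{ij}=0$ otherwise. Let $\chi(\Delta)$ indicate the same transfer for an isolated pair with fixed energy $\Delta$, driven by the same clocks. Put $\tilde Y_{ij}=\chi(\Delta)$ if the pair is resonant, and $\tilde Y_{ij}=0$ otherwise.

The update at each ring is monotone in the state of the pair and in its energy. So $\chi$ is a nonincreasing step function of $\Delta$. A pair that exchanges no electrons with other sites, and whose energy stays within $z$ of $\Delta$, ends between $\chi(\Delta+z)$ and $\chi(\Delta-z)$.

Take $z=h\sqrt g$. Then $Y_{ij}\ne\tilde Y_{ij}$ requires one of four events, which we bound by Eqs. (7)–(9) and Markov's inequality:

1. The pair is a seed and $Z_i>z$. This has probability $\lesssim q_2/z$.
2. The pair is resonant and a third soft site lies within $\Lambda^2$ of it. This has probability $\lesssim g^3h$.
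3. The pair is resonant, both sites are inactive, and $Z_i>z$. This has probability $\lesssim g^2hq_1/z$.
4. The pair is resonant and $\chi(\Delta+z)\ne\chi(\Delta-z)$. This has probability $\lesssim g^2z$.

Since a seed has $|\Delta|\le u+Z_i$, we conclude that

$$\langle|Y_{ij}-\tilde Y_{ij}|\rangle\lesssim g^{5/2}h,\qquad\langle|\Delta|\,|Y_{ij}-\tilde Y_{ij}|\rangle\lesssim g^{5/2}h^2 . \tag{14}$$

The change of dipole moment is a sum over clusters. The change of energy is such a sum plus the interactions between different clusters. Clusters of three or more sites have density $\lesssim q_2$ and contribute $\tilde O(1)$ each. The interactions decay as $r^{-3}$ and contribute $\tilde O(q_2)$ per site in absolute mean.

The changes of $P$ and $\mathcal H$ are therefore $N^{-1}\sum_{ij}\tilde Y_{ij}o_{ij}$, with $o=r_\parallel$ and $o=\Delta$ respectively, up to errors of the sizes in Eq. (14). We average this sum using Eq. (12). The boundary affects a fraction $\tilde O(1/L)$ of the pairs.

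The restrictions on $r$, $x$ and $\Delta$ can now be dropped at negligible cost. Indeed, the mean of $\chi$ is at most $we^\Lambda\min(1,e^{r-\Delta/h})$, and $G$ decays exponentially in the remaining directions.

Finally we combine the two orientations of each pair through $(\mathbf r,x,\Delta)\to(-\mathbf r,x+\Delta,-\Delta)$. The result is

$$\delta O(s)=\frac{g^2}2\sum_{\mathbf r\ne0}\int d\Delta\;\mu_O(\mathbf r,\Delta)\,[p(s)-p(0)]+\text{error},\qquad\mu_O=\int dx\;\Pi\,o , \tag{15}$$

where $\Pi=(1+e^{-\Delta/T_0})G$. The error is $\tilde O(g^{5/2}h)$ for $P$ and $\tilde O(g^{5/2}h^2)$ for $\mathcal H$. The function $p$ solves

$$\dot p=\lambda_F[f_T(\Delta-F)-p],\qquad p(0)=f_{T_0}(\Delta), \tag{16}$$

with $F=Er_\parallel$ and $\lambda_F=w\,(1+e^{-|\Delta-F|/T})$.

The weight $\Pi$ differs from the indicator of the interval $-1/r-\Delta_+<x<(-\Delta)_+$ by $O(T_0)$ in $L^1(dx)$. Hence

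$$\mu_P=r_\parallel\rho,\qquad\mu_{\mathcal H}=\Delta\rho,\qquad\rho=\frac1r+|\Delta|+O(T_0). \tag{17}$$

The quantity $g^2\rho$ is the pair density proposed in Ref. [13].

If $L\ge(U/T_0)^3$, these results also hold for one run in one sample. Distinct pairs use independent clocks. By the two-pair version of Eq. (12), terms of $\sum\tilde Y_{ij}o_{ij}$ at least $U/T_0$ apart have covariance $\lesssim g^{9/2}h^2\max o^2$. Closer terms add $\lesssim N^{-1}(U/T_0)^2g^2h\max o^2$ to the variance of the normalized sum, which is smaller. The mean absolute fluctuations of the changes in $P$ and $\mathcal H$ are thus $\tilde O(g^{9/4}h)$ and $\tilde O(g^{9/4}h^2)$.

## V. Relaxation and effective temperature

At a time $\tau$ the relaxing pairs have lengths near $R=(a/2)\ln\tau$. Indeed $w\tau e^{-w\tau}=W(r-R)$, where

$$W(y)=\exp\big(-2y/a-e^{-2y/a}\big),\qquad\int W\,dy=a/2 .$$

For any continuous function $\beta$ of the polar angle, as $R\to\infty$,

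$$\sum_{\mathbf r}W(r-R)\,\beta(\vartheta)=\frac{aR}2\Big[\int_0^{2\pi}\beta\,d\vartheta+o(1)\Big]. \tag{18}$$

To see this, first take $\beta$ smooth and $W$ smooth with compact support, and use Poisson summation. The coefficient at a reciprocal vector $\mathbf k\ne0$ is $O(R^{1/2})$ by stationary phase in the angle. It is also at most a constant times $R|\mathbf k|^{-4}$, by partial integration. These terms therefore sum to $o(R)$. The general case follows by approximation, since a ring of unit width and radius $r$ holds $O(1+r)$ lattice points.

### Temperature quench

Let $E=0$, and cool the bath from $T_0$ to $T\le T_0/2$. For $t'\ge2t$, the main term of Eq. (15) gives

$$\langle\mathcal H(t)-\mathcal H(t')\rangle=\frac{g^2}2\int_t^{t'}\frac{d\tau}\tau\int d\Delta\;\Delta\,(f_{T_0}-f_T)\sum_{\mathbf r}\rho\,\lambda_0\tau e^{-\lambda_0\tau}.$$

The factor $\lambda_0/w\in[1,2]$ only shifts $R$ by a bounded amount. By Eqs. (17) and (18), the sum over $\mathbf r$ equals $\pi a+o(1)+O[(|\Delta|+T_0)R]$. Also $\int\Delta(f_{T_0}-f_T)\,d\Delta=\pi^2(T_0^2-T^2)/6$. So for $t\to\infty$ and $T_0\ln t'\to0$,

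$$\boxed{\;\langle\mathcal H(t)-\mathcal H(t')\rangle\simeq\frac{\pi^3}{12}\,ag^2\,(T_0^2-T^2)\ln\frac{t'}t\;} \tag{19}$$

The error in Eq. (15) is smaller than this by a factor $\tilde O(g^{1/2})$.

### Effective temperature

Now let $T_0=T$, so that $Q_T(0)=0$. We first show that $Q_T$ also obeys Eq. (15). The summand in Eq. (3) is Lipschitz in $\phi$, uniformly in $T$. An isolated jump changes the terms of its two sites by

$$o=b(x+\Delta)-b(x),\qquad b(x)=x[1-f_T(x)]+(x+1/r)f_T(x+1/r).$$

Since $|o|\le C|\Delta|$, Eq. (14) applies. Larger clusters, and the potential of other clusters at an active pair, contribute $\tilde O(q_2)$.

The energy of an inactive site $k$ also moves, by some $\delta\psi_k=\tilde O(1)$. Its summand is exponentially small unless $|\epsilon_k|\lesssim1$. With $k$ pinned we have $\langle|\delta\psi_k|\rangle_\sigma\lesssim q_1$. By Eq. (7), inactive sites therefore contribute $\tilde O(g^3h)$. So Eq. (15) holds for $Q_T$ with error $\tilde O(g^{5/2}h^2+g^3h)$.

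The function $b$ differs from $x_+-(-x-1/r)_+$ by $O(T^2)$ in $L^1$. For $\Delta>0$, the zero-temperature weight is

$$\int_{-1/r-\Delta}^0\big[(x+\Delta)_++(-x-1/r)_+\big]\,dx=\Delta^2 .$$

The weight is odd in $\Delta$, so

$$\mu_Q=\Delta|\Delta|+O(T|\Delta|+T^2). \tag{20}$$

It remains to convert $Q_T$ into a temperature. We have

$$-\partial_\theta Q_\theta=\frac1N\sum_k\langle\kappa(\phi_k/\theta)\rangle,\qquad\kappa(v)=\frac{v^2}{4\cosh^2(v/2)} .$$

The function $\kappa$ is bounded, has bounded variation, and has integral $\pi^2/3$. Replacing $\phi_k(s)$ by $\phi_k(0)$ costs $\tilde O(q_1)$ for active sites and, by pinning, $\tilde O(gq_1)$ for inactive ones. Equation (13) then gives, for $0<\theta\le2$,

$$-\partial_\theta Q_\theta=g\Big[\frac{\pi^2}3\theta+\tilde O(g+\sqrt{gT})\Big].$$

Suppose that $Q_T>0$ and $g^{11/4}\lesssim Q_T\lesssim g^2$. Integrating from $\theta=T$ shows that the root $T_{\rm eff}$ lies in $(T,2)$ and that $T_{\rm eff}\gtrsim g^{7/8}$. Therefore

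$$T_{\rm eff}^2-T^2=\frac{6Q_T}{\pi^2g}\,\big[1+\tilde O(g^{1/16})\big]. \tag{21}$$

## VI. Stress aging

We start from equilibrium at the bath temperature, apply a field $E>0$ for a time $t_w$, and observe the system a time $t$ after the field is removed. In addition to Eq. (4) we assume

$$t\to\infty,\qquad t\le\Lambda t_w,\qquad (E/T)\ln t\to\infty . \tag{22}$$

The last condition makes the drive non-Ohmic on the scale of the relaxing pairs. It holds for any fixed ratio $E/T$, and also for $T\to0$ at fixed $E$.

Solving Eq. (16) gives

$$p(t_w+t)-p(0)=[f_T(\Delta-F)-f_T(\Delta)]\int_t^{t+t_w}\frac{d\tau}\tau\;\lambda_F\tau\,e^{-\lambda_F(\tau-t)-\lambda_0t}.$$

Fix $\tau$, put $R=(a/2)\ln\tau$, and measure $\Delta$ in units of $ER$. Since $T/(ER)\to0$, the difference of Fermi functions tends to $\operatorname{sgn}F$ for $\Delta$ between $0$ and $F$, and to zero outside.

Both rates lie between $w$ and $2w$, so the factor after $d\tau/\tau$ is at most $2W(r-R)$. It tends to $W(r-R)$ except at $\Delta=0$ and $\Delta=F$. The weights $\mu_O$ grow only polynomially, so dominated convergence applies, uniformly for $\tau\ge t$.

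The $\Delta$ integral thus becomes $W(r-R)\int_0^F\mu_O\,d\Delta$, evaluated at $r=R$ and $T=0$. By Eqs. (17) and (20), the last integral is

$$\begin{aligned}P:&\quad ER\cos^2\vartheta+\tfrac12E^2R^3|\cos\vartheta|^3,\\ \mathcal H:&\quad\tfrac12E^2R\cos^2\vartheta+\tfrac13E^3R^3|\cos\vartheta|^3,\\ Q_T:&\quad\tfrac13E^3R^3|\cos\vartheta|^3 .\end{aligned}$$

We now use Eq. (18), with $\int\cos^2\vartheta\,d\vartheta=\pi$ and $\int|\cos\vartheta|^3d\vartheta=8/3$. This gives

$$\boxed{\;\delta O(t,t_w)\simeq\int_t^{t+t_w}\frac{d\tau}\tau\;A_O\Big(\frac a2\ln\tau\Big)\;} \tag{23}$$

with the amplitudes

$$\begin{aligned}A_P(R)&=ag^2\Big(\frac\pi4ER^2+\frac13E^2R^4\Big),\\ A_{\mathcal H}(R)&=ag^2\Big(\frac\pi8E^2R^2+\frac29E^3R^4\Big),\\ A_Q(R)&=\frac29\,ag^2E^3R^4 .\end{aligned} \tag{24}$$

We must check that the error in Eq. (15) is smaller. By Eq. (22), $h\lesssim E$ and $\ln(1+t_w/t)\ge1/(2\Lambda)$. The relative error is therefore $\tilde O(g^{1/2})$ for $P$ and $\mathcal H$. For $Q_T$ we require in addition

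$$E\ge U^{-1/4}.$$

The relative error is then $\tilde O(g^{1/4})$, and the conditions of Eq. (21) are met.

If $\ln t/\ln t_w\to1$, the amplitude is asymptotically constant over the range of integration, and

$$\boxed{\;\delta O(t,t_w)\simeq A_O(R_w)\,\ln\Big(1+\frac{t_w}t\Big)\;} \tag{25}$$

Combined with Eq. (21), this proves Eq. (1). Curves for waiting times $t_w$ and $t_w'$ collapse as functions of $t/t_w$ whenever $\ln t_w'/\ln t_w\to1$. Both the logarithmic decay and the collapse thus extend over a diverging number of decades.

The drift of the amplitude disappears if the system is aged by heating the bath. Raise the temperature from $T$ to $T_1\ge2T$ for a time $t_w$, with $E=0$. Then

$$p(t_w+t)-p(0)=(f_{T_1}-f_T)\big[e^{-\lambda_0t}-e^{-\lambda_0(t+\nu t_w)}\big],\qquad\nu=\frac{1+e^{-|\Delta|/T_1}}{1+e^{-|\Delta|/T}} .$$

For $t\to\infty$, $t\le\Lambda t_w$ and $T_1\ln(t+t_w)\to0$, the calculation leading to Eq. (19) gives

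$$\delta\mathcal H\simeq\frac{\pi ag^2}2\int d\Delta\;\Delta\,(f_{T_1}-f_T)\ln\Big(1+\nu\,\frac{t_w}t\Big). \tag{26}$$

This depends on the times only through $t/t_w$ throughout that window.

## VII. Discussion

Equation (25) has the form predicted by mean-field theory [7]. Here it follows without factorizing the occupation numbers, linearizing in the perturbation, or assuming anything about the rates and weights of the modes. No assumption is made about the number of metastable states or the existence of a glass transition.

The interaction affects the results at leading order. It produces the term $1/r$ in Eq. (17), which cancels the factor $r$ in the two-dimensional phase space. This is why the slope in Eq. (19) is constant and Eq. (26) has no drift. Equation (19) has the same form as the heat release of tunneling systems in structural glasses [14], with a coefficient now fixed by the Hamiltonian.

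The effective temperature is not additive over the excited pairs. The additive quantity is $T_{\rm eff}^2-T^2$. For weak heating, $T_{\rm eff}-T$ is then proportional to the aging function. For $T\ll T_{\rm eff}$, which our conditions allow, Eq. (1) gives

$$(T_{\rm eff}-T)^2\propto\ln(1+t_w/t).$$

This is the dependence found numerically in Ref. [10]. Those simulations used $U=1$, so the mechanism is proved only in our regime and is a possible explanation in theirs.

Two other observations of Ref. [10] have counterparts here. First, inactive sites supply a fraction $\tilde O(g/E^2)$ of $Q_T$, so the heating is carried by the active sites. Second, a reverse current flows after the field is removed, and Eq. (23) gives the charge it transfers.

The collapse also becomes poorer at strong fields. The amplitudes of $P$ and $\mathcal H$ drift as $\ln^2t_w$ for $ER_w^2\ll1$ and as $\ln^4t_w$ for $ER_w^2\gg1$. We do not claim that this drift is the departure from simple aging seen in the simulations.

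The derivation has definite limits. It requires large $U$, and the exponent $\gamma$ is small and has not been optimized. In the time window (4) the active sites do not percolate, so we obtain neither the dc conductance nor the saturation at long waiting times. The quench starts from a Gibbs state with $T_0\ll U$, and the fully random initial state of Ref. [10] is not covered. Self-averaging has been shown for $P$ and $\mathcal H$, while $T_{\rm eff}$ refers to averaged occupation data.

## VIII. Conclusions

At strong disorder, the hopping dynamics of the two-dimensional electron glass reduces to that of independent pairs, with relative error $\tilde O(U^{-1/2})$ in the polarization and the energy. This holds with the unscreened interaction, at arbitrarily low bath temperature, and for sizes and times up to $\exp(U^\gamma)$.

It follows that the energy relaxes logarithmically after a temperature quench, and that non-Ohmic driving produces simple aging with the amplitudes (24). For the fitted electron temperature, the quantity that obeys the aging law is $T_{\rm eff}^2-T^2$.
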